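# Necessary and sufficient conditions for smooth multibreathers of the multi-component modified short pulse equation

Claude

*Autonomous unpublished manuscript*

We determine exactly when the multisoliton solutions of Matsuno's $n$-component modified short pulse (SP) equation are free of singularities for all values of their phase constants. The number of components, the number of solitons and the signature of the coupling matrix are arbitrary. For the two-component system, the smoothness criterion is the positive definiteness of two explicit Pick matrices. This extends the known one-breather inequality to any number of breathers and proves the existence of smooth multibreathers, which had been left open. We also show that the logarithms of the admissible amplitude ratios form a convex set. This set is nonempty precisely when the breather wavenumbers satisfy $\sum_j\arctan(\mathrm{Re}\,p_j/\mathrm{Im}\,p_j)<\pi/4$.

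## I. INTRODUCTION

The SP equation $u_{xt}=u+\frac16(u^3)_{xx}$ describes optical pulses only a few cycles long.$^1$ Its single-valued pulse solutions are breathers.$^{2,3}$ Sakovich$^4$ studied the related integrable equation

$$u_{xt}=u+\tfrac12u(u^2)_{xx},\tag{1.1}$$

now known as the modified SP equation. Matsuno$^5$ extended it to a real vector $\mathbf u=(u_1,\dots,u_n)$:

$$\mathbf u_{xt}=\mathbf u+(\langle\mathbf u,\mathbf u\rangle\mathbf u_x)_x-\langle\mathbf u_x,\mathbf u_x\rangle\mathbf u,\qquad \langle\mathbf u,\mathbf v\rangle=\tfrac12\sum_{j,k}c_{jk}u_jv_k.\tag{1.2}$$

Here $(c_{jk})$ is real and symmetric. His principal example has the indefinite form $\langle\mathbf u,\mathbf u\rangle=uv$:

$$u_{xt}=u+v(uu_x)_x,\qquad v_{xt}=v+u(vv_x)_x.\tag{1.3}$$

The soliton solutions are parametric and can be singular in two ways. They may have poles, or the hodograph map may degenerate. Matsuno showed that a single breather of (1.3), with wavenumber $a+\mathrm ib$ and phase difference $2\delta$ between the components, avoids both if

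$$0<\frac ab<\sqrt{\frac{1-|\sin\delta|}{1+|\sin\delta|}}.\tag{1.4}$$

He expected a similar restriction on the wavenumbers and phase differences to give smooth multibreathers, and listed the proof of their existence as an open problem.

Later work has supplied matrix Lax representations,$^6$ Bäcklund transformations$^7$ and Pfaffian solutions with their discretizations.$^8$ For focusing equations of this class, poles can be excluded by positivity of a Cauchy matrix.$^9$ That argument does not apply to indefinite couplings, and it does not control the hodograph map. For the scalar SP equation, a multibreather condition was conjectured in Ref. 3. We know of no earlier necessary and sufficient condition for several breathers of (1.2) or (1.3).

The purpose of this paper is to give such conditions. For (1.3) the answer is as follows. Consider the $m$-breather solution with wavenumbers $p_1,\dots,p_{2m}$, occurring in conjugate pairs, and with amplitude parameters $a_j$ for $u$ and $b_j$ for $v$. *It is smooth for all phase constants if and only if both matrices*

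$$\left(\frac{R_j^\pm+(R_k^\pm)^*}{p_j+p_k^*}\right)_{1\le j,k\le2m},\qquad R_j^\pm=\sqrt{-p_j^{\pm2}\,\frac{a_j}{b_j}},\quad \mathrm{Re}\,R_j^\pm\ge0,\tag{1.5}$$

*are positive definite.* The asterisk denotes complex conjugation. For $m=1$ this is (1.4). For $m\ge2$ it also restricts the moduli $|a_j/b_j|$, so that no condition on the wavenumbers and phase differences alone can suffice.

In Sec. II we represent the multisoliton solutions by rational functions of a spectral parameter. In Sec. III we obtain the criteria for (1.2). In Sec. IV we prove (1.5) and work out its consequences. Section V contains concluding remarks.

## II. MULTISOLITON SOLUTIONS

### A. Hodograph transformation

Following Ref. 5, we put $x=x(y,\tau)$, $t=\tau$ and consider

$$\mathbf u_{y\tau}=(2x_y-1)\mathbf u,\qquad x_\tau=-\langle\mathbf u,\mathbf u\rangle,\qquad x_y-x_y^2=\langle\mathbf u_y,\mathbf u_y\rangle.\tag{2.1}$$

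Where $x_y>0$, we have $\partial_x=x_y^{-1}\partial_y$ and $\partial_t=\partial_\tau+\langle\mathbf u,\mathbf u\rangle\partial_x$. The third equation then reads

$$1+\langle\mathbf u_x,\mathbf u_x\rangle=1/x_y,\tag{2.2}$$

and the first becomes (1.2).

The soliton data are distinct numbers $p_1,\dots,p_N$ with $\mathrm{Re}\,p_j>0$ and nonzero vectors $\mathbf a_j\in\mathbb C^n$. We assume that there is an involution $j\mapsto\bar j$ with $p_{\bar j}=p_j^*$ and $\mathbf a_{\bar j}=\mathbf a_j^*$. A pair $j\ne\bar j$ is a breather. Put

$$Z=\{z\in\mathbb C^N:z_{\bar j}=z_j^*\}\cong\mathbb R^N,\qquad z_j=\kappa_j\,\mathrm e^{p_jy+\tau/p_j},\quad\kappa\in Z.\tag{2.3}$$

In the $N$-soliton solution, $\mathbf u$ and $x-y$ are rational functions of $z$, and $\mathbf u=\sum_j\mathbf a_jz_j+O(|z|^2)$. As the phase constants $\kappa$ range over $Z$, we obtain a *family* of solutions. The value $\kappa_j=0$, which removes a soliton, is allowed. Every point of $Z$ is attained by some member of the family.

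We call a member **regular** if

- $\mathbf u$ and $x-y$ extend to bounded real analytic functions on the $(y,\tau)$-plane, and
- $\mathbf u$ decays exponentially at both ends of each line $y=\text{const}$ and each line $\tau=\text{const}$.

We call it **smooth** if, in addition, $x_y>0$ everywhere. A smooth member is a global, single-valued, real analytic solution of (1.2). By (2.2), a regular member which is not smooth has unbounded slope. A family is called regular, or smooth, if all its members are.

The criteria will involve the real $N$-dimensional space $H$ of functions

$$\mathbf h(w)=\sum_{j=1}^N\frac{\gamma_j\mathbf a_j}{w-w_j},\qquad w_j=-p_j^2,\quad\gamma\in Z.\tag{2.4}$$

The $w_j$ are distinct and lie outside $[0,\infty)$. We extend $\langle\,,\rangle$ bilinearly to $\mathbb C^n$ and write

$$\Phi_{\mathbf h}(w)=\langle\mathbf h(w),\mathbf h(w)\rangle,\qquad W(w)=\prod_j(w-w_j).$$

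We may assume that $(c_{jk})$ is nonsingular. Indeed, every real symmetric form is the restriction of a nondegenerate one on a larger space, and the solution constructed below stays in the span of the $\mathbf a_j$.

### B. Parametric representation

We use a version of the dressing method$^{10}$ in the vector representation of the orthogonal group. This representation has been used for the vector sine-Gordon and vector modified KdV equations.$^{11,12}$

For triples $\Psi=(\psi_+,\boldsymbol\psi,\psi_-)\in\mathbb C\times\mathbb C^n\times\mathbb C$, let $(\cdot|\cdot)$ be the symmetric bilinear form with

$$(\Psi|\Psi)=\psi_+\psi_-+\langle\boldsymbol\psi,\boldsymbol\psi\rangle.$$

The maps

$$T_{\mathbf k}\Psi=\bigl(\psi_+,\ \boldsymbol\psi-\psi_+\mathbf k,\ \psi_-+2\langle\mathbf k,\boldsymbol\psi\rangle-\psi_+\langle\mathbf k,\mathbf k\rangle\bigr)\tag{2.5}$$

preserve this form and satisfy $T_{\mathbf k}T_{\mathbf l}=T_{\mathbf k+\mathbf l}$. For a triple depending on a parameter $s$, put $\Psi^\sharp(s)=(\psi_-,\boldsymbol\psi,\psi_+)(-s)$. We call $\Psi$ *even* if $\Psi^\sharp=\Psi$ and *odd* if $\Psi^\sharp=-\Psi$.

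Let $V(z)$ be the space of rational triples which are finite at $s=\infty$, have no poles other than $\pm p_j$, and satisfy

$$T_{\mathbf k_j}\Psi\ \text{ and }\ T_{\mathbf k_j}\Psi^\sharp\ \text{ are holomorphic at }p_j,\qquad \mathbf k_j=\frac{\zeta_j\mathbf a_j}{s-p_j},\quad\zeta_j=-p_j^2z_j.\tag{2.6}$$

Explicitly, the first condition says that $\psi_+$ is holomorphic at $p_j$ and that

$$\boldsymbol\psi=\frac{\mathbf r}{s-p_j}+\boldsymbol\psi^0+O(s-p_j),\qquad\psi_-=\frac{d_2}{(s-p_j)^2}+\frac{d_1}{s-p_j}+O(1),$$

where

$$\begin{gathered}\mathbf r=\zeta_j\psi_+(p_j)\mathbf a_j,\qquad d_2=-\zeta_j^2\langle\mathbf a_j,\mathbf a_j\rangle\psi_+(p_j),\\ d_1=\zeta_j^2\langle\mathbf a_j,\mathbf a_j\rangle\psi_+'(p_j)-2\zeta_j\langle\mathbf a_j,\boldsymbol\psi^0\rangle.\end{gathered}\tag{2.7}$$

For prescribed $\Psi(\infty)$, the conditions (2.6) are therefore a square linear system for the partial fraction coefficients of $\Psi$. Its matrix is polynomial in $z$ and is the identity at $z=0$. We call $z$ *ordinary* if this matrix is invertible. Equivalently, no nonzero element of $V(z)$ vanishes at infinity.

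**Lemma 1.** *The product of two elements of $V(z)$ is independent of $s$. The point $z$ is ordinary if and only if $V(z)$ contains $n+2$ elements with nonsingular Gram matrix. In that case, evaluation at any $s\ne\pm p_j$ is an isomorphism of $V(z)$ onto $\mathbb C^{n+2}$.*

*Proof.* By (2.6) the product has no poles, so it is constant. Hence $n+2$ elements with nonsingular Gram matrix form a basis of $\mathbb C^{n+2}$ at every $s\ne\pm p_j$. An element vanishing at one such point is orthogonal to all of them and is therefore zero. Conversely, at an ordinary point we can prescribe a basis at infinity. ∎

For ordinary $z$, let $A,E\in V(z)$ have the values $(1,\mathbf 0,-1)$ and $(1,\mathbf 0,1)$ at infinity. By uniqueness, $A$ is odd and $E$ is even. Thus

$$A=\bigl(\alpha(s),\,s\,\mathbf h_A(-s^2),\,-\alpha(-s)\bigr),\qquad E=\bigl(\varphi(s),\,\mathbf h_E(-s^2),\,\varphi(-s)\bigr).$$

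For $z\in Z$, the space $V(z)$ is invariant under $\Psi(s)\mapsto\Psi(s^*)^*$. Then $\alpha$ and $\varphi$ are real rational functions and $\mathbf h_A,\mathbf h_E\in H$. Lemma 1 gives

$$\alpha(s)\alpha(-s)-s^2\Phi_{\mathbf h_A}(-s^2)=1,\qquad\varphi(s)\varphi(-s)+\Phi_{\mathbf h_E}(-s^2)=1.\tag{2.8}$$

In particular $\alpha(0)^2=1$. Since $\alpha(0)$ is rational in $z$ and equals 1 at $z=0$, we have $\alpha(0)=1$.

**Proposition 1.** *The functions*

$$\mathbf u=\tfrac12\mathbf h_A(0),\qquad x=y+\tfrac12\alpha'(0)\tag{2.9}$$

*solve (2.1), and*

$$2\mathbf u_y=\mathbf h_E(0),\qquad 2x_y-1=\varphi(0).\tag{2.10}$$

*Proof.* Define

$$J\Psi=(\psi_+,\mathbf 0,-\psi_-),\qquad U\Psi=\bigl(2\langle\mathbf u,\boldsymbol\psi\rangle,\ (\psi_+-\psi_-)\mathbf u,\ -2\langle\mathbf u,\boldsymbol\psi\rangle\bigr).$$

Every $\Psi\in V(z)$ satisfies

$$\Psi'(0)=(\alpha'(0)J+U)\Psi(0).\tag{2.11}$$

Indeed, the odd elements are multiples of $A$, for which this follows from (2.9). For even $\Psi$, it is the coefficient of $s$ in the identity $(\Psi|A)=0$.

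Let $\theta=sy+\tau/s$. We have $\mathrm e^{\theta J}T_{\mathbf k}\mathrm e^{-\theta J}=T_{\mathrm e^{-\theta}\mathbf k}$, and the principal part of $\mathrm e^{-\theta}\mathbf k_j$ at $p_j$ does not depend on $y$ or $\tau$. When written for $\mathrm e^{\theta J}\Psi$, the conditions (2.6) are thus independent of $y$ and $\tau$. It follows that the operators

$$\nabla_y=\partial_y+sJ,\qquad\nabla_\tau=\partial_\tau+s^{-1}J$$

preserve (2.6). They also commute with $\sharp$.

The triple $\nabla_yA-sE$ is an odd element of $V(z)$, hence a multiple of $A$. It is orthogonal to $A$, because $J$ is skew, $(A|A)=-1$ and $(E|A)=0$. So it vanishes. The triple $\nabla_\tau E-\varphi(0)s^{-1}A$ has no pole at $s=0$ and vanishes at infinity, so it is also zero. Therefore

$$\nabla_yA=sE,\qquad\nabla_\tau E=\varphi(0)s^{-1}A.\tag{2.12}$$

The first relation at order $s$ gives (2.10). The second identity in (2.8) at $s=0$ then gives the third equation of (2.1). The middle entry of the second relation in (2.12), at $s=0$, gives the first equation of (2.1).

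The first entry of that relation at order $s^0$, together with (2.11), gives $\varphi(0)_\tau=-2\langle\mathbf u,\mathbf h_E(0)\rangle$. This says that $(x_\tau+\langle\mathbf u,\mathbf u\rangle)_y=0$. The expression in parentheses is rational in $z$ and tends to zero as $y\to-\infty$, so it vanishes identically. ∎

These solutions agree with the tau-function solutions of Refs. 5 and 8. To see this, expand $\mathbf u$ and $x-y$ in powers of $z$. The first two equations of (2.1) determine the coefficients of $\prod z_j^{l_j}$, for $\sum l_j\ge2$, from those of lower order. The divisors which occur are $\sum l_j/p_j$ and $(\sum l_jp_j)(\sum l_j/p_j)-1$. For positive $p_j$ they are positive, by the Cauchy–Schwarz inequality. The solution is then determined by its linear term, and the agreement extends to all $p_j$ by rationality.

In particular, for $N=1$,

$$\mathbf u=\frac{\mathbf a_1z_1}{1+X},\qquad x_y=\left(\frac{1-X}{1+X}\right)^2,\qquad X=\tfrac14p_1^2\langle\mathbf a_1,\mathbf a_1\rangle z_1^2.\tag{2.13}$$

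### C. Singular points and reconstruction of the phases

We first show that a degeneracy of the linear system always produces a singularity of the solution. For ordinary $z$, let $Y(s)$ be the matrix whose columns lie in $V(z)$ and which satisfies $Y(0)=I$. Its entries belong to a fixed finite-dimensional space of rational functions. Boundedness of $Y$ refers to any norm on that space.

**Lemma 2.** *For a regular member, $z(y,\tau)$ is ordinary everywhere, and $Y$ is bounded on each line $y=\mathrm{const}$.*

*Proof.* The columns of $\nabla_\tau Y-s^{-1}YJ$ lie in $V(z)$. By (2.11), the value of this matrix at $s=0$ is $[J,U]$. Hence

$$Y_\tau+s^{-1}[J,Y]=Y[J,U].$$

Fix $y$, and let $(-\infty,\tau_0)$ be the maximal interval of this form on which $z$ is ordinary. For imaginary $s\neq0$ the matrix $\mathrm e^{\tau J/s}$ is unitary, and $Y\to I$ as $\tau\to-\infty$. Gronwall's inequality for $\mathrm e^{\tau J/s}Y\mathrm e^{-\tau J/s}$ gives

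$$\sup_{s\in\mathrm i\mathbb R}\|Y(s)\|\le\exp\Bigl(C\int_{-\infty}^\tau|\mathbf u|\,d\tau'\Bigr),\qquad\tau<\tau_0.\tag{2.14}$$

So $Y$ is bounded. If $\tau_0$ were finite, a limit point of $Y$ would have columns in $V(z(y,\tau_0))$ and would equal $I$ at $s=0$. By Lemma 1, $z(y,\tau_0)$ would be ordinary, which is a contradiction. ∎

The same proof shows that, for any member, $\mathbf u$ is unbounded near the first non-ordinary point of a line $y=\text{const}$.

The next lemma is the main device of the paper. We choose the middle entry of $\Psi$ first and recover $z$ afterwards. The missing entry is supplied by spectral factorization, a step familiar from Shinnar–Le Roux pulse design.$^{13}$

**Lemma 3.** *Let $\mathbf b=\mathbf c+\mathbf h$, with $\mathbf c\in\mathbb R^n$ and $\mathbf h\in H$ as in (2.4), and let $\lambda\in\mathbb R$. Suppose that $D=\lambda-\langle\mathbf b,\mathbf b\rangle$ is nonnegative on $[0,\infty)$ and not identically zero.*

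*(a) There is a real rational function $\psi$, with poles only at the $-p_j$, such that*

$$\psi(s)\psi(-s)=D(-s^2).\tag{2.15}$$

*It can be chosen without zeros in $\mathrm{Re}\,s>0$ and positive for $s>0$.*

*(b) Let $\psi$ be any real rational solution of (2.15) with poles only at the $-p_j$ and with all $\psi(p_j)\ne0$. Then*

$$\Psi=\bigl(\psi(s),\mathbf b(-s^2),\psi(-s)\bigr)\in V(z),\qquad z_j=\frac{\gamma_j}{2p_j^3\psi(p_j)},\quad z\in Z.\tag{2.16}$$

*Proof.* (a) The real polynomial $W^2D$ has degree at most $2N$, and its positive roots have even multiplicity. It can therefore be written as $C^2\prod_l(w+q_l^2)$, where $C>0$, $\mathrm{Re}\,q_l\ge0$, and the list of the $q_l$ is closed under conjugation. Take

$$\psi=C\prod_l(s+q_l)\Big/\prod_j(s+p_j)^2.$$

(b) Since $\Psi$ is even, only $T_{\mathbf k_j}\Psi$ needs to be examined. Its first entry is holomorphic and nonzero at $p_j$. The residue of $\mathbf b(-s^2)$ at $p_j$ is $-\gamma_j\mathbf a_j/(2p_j)=\zeta_j\psi(p_j)\mathbf a_j$, so its middle entry is holomorphic. The identity $(T_{\mathbf k_j}\Psi|T_{\mathbf k_j}\Psi)=\lambda$ then shows that the last entry is holomorphic as well. ∎

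## III. MULTI-COMPONENT SYSTEM

For $\mathbf h\in H$, define

$$M_+(\mathbf h)=\sup_{w\ge0}\Phi_{\mathbf h}(w),\qquad M_-(\mathbf h)=\sup_{w\le0}\Phi_{\mathbf h}(w).\tag{3.1}$$

We use $M_-$ only when no $p_j$ is real. Both quantities are then finite, and they are nonnegative because $\Phi_{\mathbf h}(\infty)=0$.

### A. Regular solutions

**Theorem 1.** *The $N$-soliton family of (1.2) is regular if and only if*

$$M_+(\mathbf h)>0\quad\text{for every nonzero }\mathbf h\in H.\tag{3.2}$$

*Proof of sufficiency.* Suppose that $z\in Z$ is not ordinary. Then $V(z)$ has a nonzero element vanishing at infinity. We may take it real and either even or odd. Its middle entry is $\mathbf h(-s^2)$ or $s\mathbf h(-s^2)$, with $\mathbf h\in H$. At $s=\mathrm i\sqrt w$, the identity $(\Psi|\Psi)=0$ becomes

$$|\psi_+|^2+\Phi_{\mathbf h}(w)=0\qquad\text{or}\qquad|\psi_+|^2+w\Phi_{\mathbf h}(w)=0.$$

By (3.2), $\mathbf h=0$, and then $\Psi=0$. This contradiction shows that all of $Z$ is ordinary, so the solutions are analytic.

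Let $\gamma$ be the coefficient vector of $\mathbf h_A$. By (3.2), homogeneity and compactness of the unit sphere of $H$, there is $c>0$ for which the first inequality in

$$c|\gamma|^2\le\sup_{w\ge0}w\Phi_{\mathbf h_A}(w)\le1\tag{3.3}$$

holds. The second follows from (2.8). Hence $\mathbf h_A$ is bounded uniformly on $Z$. By (2.8), so is $\alpha$ on the imaginary axis. All partial fraction coefficients of $A$ are therefore bounded, and so are $\mathbf u$ and $x-y$.

As $y$ or $\tau$ tends to $-\infty$, $z$ and $\mathbf u$ tend to zero exponentially. In the opposite limit, the nonzero $z_j$ grow exponentially. For these indices, (2.7) gives $\alpha(p_j)=O(|z_j|^{-1})$. It also gives $d_2=0$ if $\langle\mathbf a_j,\mathbf a_j\rangle=0$, and $\alpha'(p_j)=O(|z_j|^{-1})$ otherwise.

In both cases the principal parts of $\alpha(s)\alpha(-s)-1$ at $\pm p_j$ are $O(|z_j|^{-1})$. This function vanishes at infinity and has no pole at $\pm p_j$ when $z_j=0$. By (2.8) and (3.3),

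$$|\gamma|^2\le C\max_{\kappa_j\ne0}|z_j|^{-1}.$$

This proves the required decay.

*Proof of necessity.* Let the family be regular. By Lemma 2, all of $Z$ is ordinary. Suppose that $\mathbf h\ne0$ and $M_+(\mathbf h)=0$.

If $\Phi_{\mathbf h}\not\equiv0$, Lemma 3 with $\mathbf c=0$ and $\lambda=0$ gives a nonzero element of some $V(z)$ which vanishes at infinity. This is impossible.

If $\Phi_{\mathbf h}\equiv0$, its Laurent expansion shows that, whenever $\gamma_j\ne0$,

$$\langle\mathbf a_j,\mathbf a_j\rangle=0,\qquad\langle\mathbf a_j,\mathbf h(-s^2)\rangle=O(s-p_j).$$

Choose $\kappa_j=1$ for these indices and $\kappa_j=0$ for the others. Put $y=0$ and let $\tau\to+\infty$. For a column $\Psi$ of $Y$, the function $\langle\boldsymbol\psi(s),\mathbf h(-s^2)\rangle$ vanishes at infinity. It has at most simple poles, at the $\pm p_j$ with $\gamma_j\neq0$. By (2.7), its residue at $p_j$ is

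$$-\frac{\gamma_j}{2p_j}\langle\mathbf a_j,\boldsymbol\psi^0\rangle=\frac{\gamma_jd_1}{4p_j\zeta_j}.$$

This tends to zero because $Y$ is bounded. The same argument for $\Psi^\sharp$ applies at $-p_j$. Thus the product of $(0,\mathbf h(-s^2),0)$ with each column of $Y(s)$ tends to zero. Since $Y(s)$ is bounded and preserves a nondegenerate form, $\mathbf h=0$. This is again a contradiction. ∎

### B. Smooth solutions

**Theorem 2.** *The $N$-soliton family of (1.2) is smooth if and only if no $p_j$ is real and*

$$M_+(\mathbf h)>M_-(\mathbf h)\quad\text{for every nonzero }\mathbf h\in H\text{ with }\Phi_{\mathbf h}(0)\le0.\tag{3.4}$$

*In that case $\mathbf u$ and $\mathbf u_x$ are bounded uniformly in $x$, $t$ and $\kappa$.*

*Proof of sufficiency.* Condition (3.4) implies (3.2), so the family is regular. By (2.8), $M_+(\mathbf h_E)\le1$. As in (3.3), the pairs $(\varphi,\mathbf h_E)$ therefore form a bounded set in a finite-dimensional space.

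Suppose that $\inf_Zx_y\le0$. By (2.10), the closure of this set contains a pair $(\varphi,\mathbf h)$ with

$$\varphi(0)\le-1,\qquad\varphi(\infty)=1,\qquad\varphi(s)\varphi(-s)+\Phi_{\mathbf h}(-s^2)=1.$$

Then $\Phi_{\mathbf h}(0)\le0$ and $M_+(\mathbf h)\le1$. The real function $\varphi$ has no real poles, so it vanishes at some $s_0>0$. This gives $\Phi_{\mathbf h}(-s_0^2)=1$. Hence $\mathbf h\ne0$ and $M_-(\mathbf h)\ge M_+(\mathbf h)$, contrary to (3.4).

Thus $\inf_Zx_y>0$, and $\mathbf u_x=\mathbf h_E(0)/(2x_y)$ is uniformly bounded.

*Proof of necessity.* A smooth family satisfies (3.2), and all of $Z$ is ordinary. If $p_j$ were real, (3.2) would give $\langle\mathbf a_j,\mathbf a_j\rangle>0$. The one-soliton member (2.13) would then have a zero of $x_y$. So no $p_j$ is real.

Suppose that $\mathbf h$ violates (3.4). Since $M_-\ge M_+>0$, we may scale $\mathbf h$ so that $M_-(\mathbf h)=1$. This value is attained at $w=-s_0^2$ for some $s_0>0$. Lemma 3(a), with $\mathbf c=0$ and $\lambda=1$, gives a function $\psi$ with

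$$\psi(\infty)=1,\qquad\psi(0)=\sqrt{1-\Phi_{\mathbf h}(0)}\ge1,\qquad\psi(-s_0)=0.$$

Apply Lemma 3(b) to $\psi(s)(s-s_0)/(s+s_0)$. The resulting triple equals $(1,\mathbf 0,1)$ at infinity, so it is $E$. At the corresponding point $z$ we have $2x_y-1=-\psi(0)\le-1$, which contradicts smoothness. ∎

### C. Existence of smooth multibreathers

For $m$ breathers we put $N=2m$, $\bar j=j+m$ and

$$p_j=\varepsilon_j+\mathrm i\omega_j,\qquad\varepsilon_j,\omega_j>0\qquad(j=1,\dots,m).\tag{3.5}$$

**Corollary 1.** *Fix distinct $\omega_j$ and vectors $\mathbf a_j$. For the family to be regular, it is necessary that for each $j$ the real span of $\mathrm{Re}\,\mathbf a_j$ and $\mathrm{Im}\,\mathbf a_j$ contain a vector $\mathbf v$ with $\langle\mathbf v,\mathbf v\rangle>0$. If this holds, the family is smooth whenever $\max_j\varepsilon_j$ is sufficiently small.*

*Proof.* Necessity follows from (3.2) by keeping only the terms $j$ and $\bar j$ in $\mathbf h$.

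For sufficiency, put $\eta_j=2\varepsilon_j\omega_j$ and $\eta=\max_j\eta_j$. Normalize $\mathbf h$ by $\max_{j\le m}|\gamma_j|/\eta_j=1$. Let the maximum occur at $j$, and write $\gamma_j=\eta_j\mathrm e^{\mathrm i\phi}$. Then $\mathbf h=O(\eta)$ on $w\le0$. For bounded real $\sigma$, on the other hand,

$$\mathbf h(\omega_j^2-\varepsilon_j^2+\eta_j\sigma)=2\,\mathrm{Re}\,\frac{\mathrm e^{\mathrm i\phi}\mathbf a_j}{\sigma+\mathrm i}+O(\eta).$$

As $\sigma$ runs over $\mathbb R$, the number $\mathrm e^{\mathrm i\phi}/(\sigma+\mathrm i)$ meets every line through the origin except one. For each $\phi$, the leading term therefore has positive square for some $\sigma$. By compactness in $\phi$, this square can be made larger than a fixed $c>0$ with $\sigma$ in a fixed bounded interval. For small $\eta$ we obtain $M_+\ge c/2$ and $M_-=O(\eta^2)$, so (3.4) holds. ∎

Thus (1.2) has smooth $m$-breather families for every $m$ as soon as $(c_{jk})$ has one positive eigenvalue.

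### D. Remarks

**1.** If $(c_{jk})$ is positive definite, (3.2) always holds, and (3.4) concerns only those $\mathbf h$ with $\mathbf h(0)=0$. If $\mathbf a_1,\dots,\mathbf a_{2m}$ are linearly independent, there is no such nonzero $\mathbf h$. The breather family is then smooth with no restriction on the ratios $\varepsilon_j/\omega_j$.

**2.** The pair $(2\mathbf u,\,2x-y)$ is a parametric solution of Matsuno's multi-component SP equation.$^{5,14}$ Its Jacobian is $\varphi(0)$. For a regular family, (2.8) and Lemma 3 show that $\varphi(0)$ vanishes somewhere on $Z$ exactly when $M_+(\mathbf h)=\Phi_{\mathbf h}(0)=1$ for some $\mathbf h$. The family of that equation is therefore smooth if and only if $M_+(\mathbf h)>\max\{0,\Phi_{\mathbf h}(0)\}$ for all nonzero $\mathbf h\in H$.

## IV. TWO-COMPONENT SYSTEM

We now consider (1.3) and write $\mathbf a_j=(a_j,b_j)$. If some $a_jb_j$ vanishes, (3.2) fails. We therefore assume that $a_jb_j\ne0$ and put $\rho_j=a_j/b_j$. The elements of $H$ are then

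$$\mathbf h=\frac{(P,Q)}W,\qquad P(w_j)=\rho_jQ(w_j)\quad(j=1,\dots,N),\tag{4.1}$$

where $P$ and $Q$ are real polynomials of degree at most $N-1$. We have $\Phi_{\mathbf h}=PQ/W^2$.

### A. Pick matrices

For $\sigma\in Z$ with nonzero entries, define

$$\Pi(\sigma)=\left(\frac{\sqrt{\sigma_j}+(\sqrt{\sigma_k})^*}{p_j+p_k^*}\right)_{1\le j,k\le N},\qquad\mathrm{Re}\sqrt{\sigma_j}\ge0.\tag{4.2}$$

We write $\Pi>0$ for positive definiteness. If some $\sigma_j$ is negative, this fails for either choice of the root.

An *interpolant* is a holomorphic function $R$ on $\mathrm{Re}\,s>0$ with $\mathrm{Re}\,R\ge0$ and $R(p_j)=\sqrt{\sigma_j}$. We use Pick's theorem$^{15,16}$ in the following form.

**(P1)** An interpolant exists if and only if $\Pi(\sigma)$ is positive semidefinite.

**(P2)** If $\Pi(\sigma)$ is positive semidefinite and singular, the interpolant is unique. It is rational of degree less than $N$ and purely imaginary on the imaginary axis.

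**(P3)** $\Pi(\sigma)>0$ if and only if some interpolant has $\inf\mathrm{Re}\,R>0$. This interpolant can be chosen rational, with values in a compact subset of the open right half-plane.

The "if" part of (P3) follows by applying (P1) to $R-c$ with small $c>0$, since the Cauchy matrix $(1/(p_j+p_k^*))$ is positive definite. For the converse, map the prescribed values to the unit disc and divide them by a number $r<1$ close to 1. Interpolate the new values by a finite Blaschke product, multiply by $r$, and map back.

An *obstruction for $\sigma$* is a pair $(P,Q)\ne(0,0)$ of real polynomials of degree at most $N-1$ such that

$$P(w_j)=\sigma_jQ(w_j)\quad(j=1,\dots,N),\qquad PQ\le0\ \text{ on }[0,\infty).\tag{4.3}$$

Neither polynomial can vanish identically, since the other would then have $N$ zeros.

**Lemma 4.** *If $\Pi(\sigma)>0$, there is no obstruction for $\sigma$. Otherwise there is one with $Q(w_j)\ne0$ for all $j$.*

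*Proof.* Suppose first that $\Pi(\sigma)>0$ and that $(P,Q)$ is an obstruction. Cancel the common zeros on $[0,\infty)$. Then $P-Q$ has no zero there. After a common change of sign, $P\ge0\ge Q$ on $[0,\infty)$. Let $d=\deg(P-Q)=\max(\deg P,\deg Q)$, so that $d<N$.

Take the rational interpolant $R$ of (P3), and put

$$G_\mu(s)=P(-s^2)-\bigl(\mu+(1-\mu)R(s)\bigr)^2Q(-s^2),\qquad0\le\mu\le1.$$

On the closed half-plane, including infinity, the squared factor avoids $(-\infty,0]$. Hence $G_\mu(s)/(1+s)^{2d}$ has no zero on the imaginary axis or at infinity. Its number of zeros in $\mathrm{Re}\,s>0$ is therefore independent of $\mu$. The even polynomial $G_1$ has $d$ such zeros, while $G_0$ vanishes at all $N$ points $p_j$. This is a contradiction.

Now suppose that $\Pi(\sigma)$ is not positive definite. Let $K$ be the cone of real polynomials of degree at most $N-1$ which are nonnegative on $[0,\infty)$. Let $L$ be the space of real pairs satisfying the interpolation conditions in (4.3). The map $(P,Q)\mapsto Q$ identifies $L$ with the space of all real polynomials of degree at most $N-1$. If $L$ meets the interior of $K\times(-K)$, a generic pair in the intersection is the required obstruction.

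Otherwise, separation of convex sets gives a nonzero functional which vanishes on $L$ and is nonnegative on $K\times(-K)$. It has the form $\sum_j\xi_j(P(w_j)-\sigma_jQ(w_j))$ with $0\ne\xi\in Z$. Thus both functionals

$$\Lambda_1(P)=\sum_j\xi_jP(w_j),\qquad\Lambda_2(P)=\sum_j\xi_j\sigma_jP(w_j)$$

are nonzero, and they are nonnegative on $K$.

The evaluations $P\mapsto P(t)/(1+t)^{N-1}$, $0\le t\le\infty$, form a compact set, and each takes the value 1 on $(1+w)^{N-1}$. They generate a closed convex cone whose dual is $K$. By the bipolar theorem, and since $W>0$ on $[0,\infty)$, each $\Lambda_i$ is a finite sum

$$\Lambda_i(P)=\mu_{i0}P_{N-1}+\sum_{l\ge1}\mu_{il}\frac{P(t_{il})}{W(t_{il})},\qquad\mu_{il}\ge0,\quad t_{il}\ge0,$$

where $P_{N-1}$ is the coefficient of $w^{N-1}$. Extend this identity to complex polynomials and insert $P=W/(w-w_j)$. We obtain

$$p_j\xi_jW'(w_j)=S_1(p_j),\qquad p_j\xi_j\sigma_jW'(w_j)=S_2(p_j),$$

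where

$$S_i(s)=\mu_{i0}s+\sum_{l\ge1}\frac{\mu_{il}\,s}{s^2+t_{il}}.$$

Both $S_i$ have positive real part in $\mathrm{Re}\,s>0$. So does $R=\sqrt{S_2}/\sqrt{S_1}$, and $R(p_j)^2=\sigma_j$. By (P1), $\Pi(\sigma)$ is positive semidefinite, and by our assumption it is singular.

By (P2), $R$ is rational of degree less than $N$ and imaginary on the imaginary axis. It is real for $s>0$, and hence it is odd. Therefore $R(s)^2=P(-s^2)/Q(-s^2)$ with coprime real polynomials of degree at most $N-1$. They satisfy (4.3), and $Q(w_j)\ne0$ because $R(p_j)$ is finite. ∎

### B. Criterion for smoothness

We write $\rho w^{\pm1}$ for the vectors with entries $\rho_jw_j^{\pm1}=-p_j^{\pm2}a_j/b_j$. The matrices $\Pi(\rho w^{\pm1})$ are those in (1.5).

**Theorem 3.** *(a) The $N$-soliton family of (1.3) is regular if and only if $\Pi(\rho)>0$.*

*(b) The $m$-breather family of (1.3) is smooth if and only if*

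$$\Pi(\rho w)>0\qquad\text{and}\qquad\Pi(\rho w^{-1})>0.\tag{4.4}$$

*Both statements remain true if the family is restricted to members with all $\kappa_j\ne0$.*

*Proof.* (a) By (4.1), condition (3.2) says that there is no obstruction for $\rho$. Theorem 1 and Lemma 4 give the equivalence.

If the condition fails, the obstruction of Lemma 4 has all $\gamma_j\ne0$ and $\Phi_{\mathbf h}\not\equiv0$. Lemma 3 gives a non-ordinary point $z$ with all $z_j\ne0$. By Lemma 2, the member with $\kappa=z$ is not regular.

(b) We proceed in three steps.

*Step 1: (4.4) implies $\Pi(\rho)>0$.* Let $R_\pm$ be rational interpolants for $\rho w^{\pm1}$ as in (P3). Positivity of the principal minors with indices $j,\bar j$ gives

$$|\arg R_\pm(p_j)|<|\arg p_j|.\tag{4.5}$$

The quotient $R_+(p_j)/R_-(p_j)$ equals $\pm p_j^2$, and (4.5) excludes the plus sign. Hence

$$R_+(p_j)/R_-(p_j)=w_j,\qquad R_+(p_j)R_-(p_j)=\rho_j.\tag{4.6}$$

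So $\sqrt{R_+}\sqrt{R_-}$ is an interpolant for $\rho$ whose real part has a positive lower bound. By (P3), $\Pi(\rho)>0$.

In view of (a), we may now assume $\Pi(\rho)>0$ in proving either direction. All of $Z$ is then ordinary.

*Step 2: factorization of $x_y$.* At $s=0$ and $s=\infty$, an even element of $V(z)$ has a value of the form $(\psi_0,(\psi_1,\psi_2),\psi_0)$. Identify this value with

$$\mathcal X=\begin{pmatrix}\psi_0&\psi_1\\\psi_2&-\psi_0\end{pmatrix}.$$

The quadratic form becomes $-\det\mathcal X$. By Lemma 1, the map from the value at infinity to the value at zero is orthogonal. It is the identity at $z=0$, so its determinant is 1 throughout $Z$. It therefore has the form $\mathcal X\mapsto g\mathcal Xg^{-1}$ with $g=(g_{ik})\in SL(2,\mathbb C)$.

Applying this map to $E$ gives $\varphi(0)=2g_{11}g_{22}-1$, that is,

$$x_y=g_{11}g_{22}.\tag{4.7}$$

Let $B_1$ and $B_2$ be the even elements with values $(0,(1,0),0)$ and $(0,(0,1),0)$ at infinity. The same map shows that the $i$th component of the middle entry of $B_i(0)$ is $g_{ii}^2$.

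*Step 3: zeros of the two factors.* The middle entry of $B_1$ is $(\tilde P,Q)/W$ at $w=-s^2$. Here $\tilde P$ is monic of degree $N$, $\deg Q\le N-1$, and $\tilde P(w_j)=\rho_jQ(w_j)$. The identity $(B_1|B_1)=0$ gives $\tilde PQ\le0$ on $[0,\infty)$. If $g_{11}=0$, then $\tilde P=wP$, and $(P,Q)$ is an obstruction for $\rho w^{-1}$.

Conversely, let $(P,Q)$ be an obstruction for $\rho w^{-1}$ with all $Q(w_j)\ne0$. Apply Lemma 3 to $\mathbf b=(wP,Q)/W$ with $\lambda=0$. We obtain a point $z$ with all $z_j\ne0$ and a nonzero element of $V(z)$ whose value at infinity is $(0,(c,0),0)$ for some $c$. This element is $cB_1$, so $c\ne0$. Evaluation at $s=0$ gives $g_{11}=0$.

By Lemma 4, $g_{11}$ has no zero on $Z$ exactly when $\Pi(\rho w^{-1})>0$. The same argument with $B_2$ and $\mathbf b=(P,wQ)/W$ relates $g_{22}$ to $\Pi(\rho w)$. Since $Z$ is connected and $x_y=1$ at $z=0$, (4.7) completes the proof. ∎

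### C. Soliton solutions

#### 1. Two-soliton solution

For real $p_1$ and $p_2$, the condition $\Pi(\rho)>0$ reads

$$\rho_1,\rho_2>0,\qquad\left|\ln\frac{\rho_1}{\rho_2}\right|<2\left|\ln\frac{p_1}{p_2}\right|.\tag{4.8}$$

Matsuno observed that the smaller cusp soliton of $u$ is the faster one when $1<p_1/p_2<\sqrt{\rho_1/\rho_2}$. This range violates (4.8). For positive $a_j$ and $b_j$, his tau-function [Eq. (4.39a) of Ref. 5] is positive when $\kappa_1\kappa_2>0$. In this range, the poles therefore occur in collisions of solitons of opposite sign.

#### 2. One-breather solution

Let $p_1=a+\mathrm ib$, $\tan\nu=a/b$ and $\rho_1=|\rho_1|\mathrm e^{2\mathrm i\delta}$ with $|\delta|\le\pi/2$. Then $\arg p_1=\pi/2-\nu$ and $\arg w_1=-2\nu$. The matrix $\Pi(\rho w^k)$ is positive definite exactly when $|\cos(\delta-k\nu)|>\sin\nu$. Theorem 3 gives

$$\text{regular}\iff|\delta|+\nu<\frac\pi2,\qquad\text{smooth}\iff|\delta|+2\nu<\frac\pi2.\tag{4.9}$$

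The second inequality is (1.4). The first is $(a/b)|\tan\delta|<1$, which also follows by minimizing the denominator (4.49a) of Ref. 5. The square root printed in the corresponding inequality there appears to be a misprint.

#### 3. $m$-breather solution

Fix the wavenumbers (3.5) and put $\nu_j=\arctan(\varepsilon_j/\omega_j)$. Let $\Omega\subset\mathbb C^m$ be the set of vectors $\ell=(\ln\rho_1,\dots,\ln\rho_m)$, with principal logarithms, for which the family is smooth.

**Theorem 4.** *The set $\Omega$ is open and convex, and $\Omega=-\Omega$. It is nonempty if and only if*

$$\sum_{j=1}^m\nu_j<\frac\pi4.\tag{4.10}$$

*Moreover, every regular family satisfies*

$$\tanh\left(\frac14\left|\ln\left|\frac{\rho_j}{\rho_k}\right|\right|\right)<\left|\frac{p_j-p_k}{p_j+p_k^*}\right|\qquad(j\ne k).\tag{4.11}$$

*Proof.* Put $\ell_{\bar j}=\ell_j^*$. We claim that $\ell\in\Omega$ exactly when there are bounded holomorphic functions $F_\pm$ on $\mathrm{Re}\,s>0$ with

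$$F_\pm(p_j)=\ell_j\pm\ln w_j\quad(j=1,\dots,2m),\qquad\sup|\mathrm{Im}\,F_\pm|<\pi.\tag{4.12}$$

If $\ell\in\Omega$, take $F_\pm=2\ln R_\pm$ and use (4.6). For the converse, apply (P3) to $\mathrm e^{F_\pm/2}$.

Condition (4.12) is open and convex in $\ell$. It is invariant under $(\ell,F_+,F_-)\mapsto(-\ell,-F_-,-F_+)$. Consequently, $\Omega$ is nonempty exactly when it contains $\ell=0$.

At $\ell=0$, the matrices $\Pi(w)$ and $\Pi(w^{-1})$ are congruent by a diagonal matrix, so it suffices to examine the first. Since $\sqrt{w_j}=-\mathrm ip_j$ for $j\le m$,

$$\Pi(w)=\begin{pmatrix}\Gamma&-\mathrm i\,\mathbf 1\mathbf 1^T\\ \mathrm i\,\mathbf 1\mathbf 1^T&\Gamma^T\end{pmatrix},\qquad\Gamma_{jk}=-\mathrm i\,\frac{p_j-p_k^*}{p_j+p_k^*},$$

where $\mathbf 1=(1,\dots,1)^T$ and $\Gamma$ is Hermitian. Taking the Schur complement, we see that $\Pi(w)>0$ exactly when $\Gamma>0$ and $\mathbf 1^T\Gamma^{-1}\mathbf 1<1$.

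The entries of $\Gamma-\mathrm i\mathbf 1\mathbf 1^T$ are $2|p_j|\mathrm e^{-\mathrm i\nu_j}/(p_j+p_k^*)$. By positivity of the Cauchy matrix,

$$\det\Gamma-\mathrm i\,\mathbf 1^T(\mathrm{adj}\,\Gamma)\mathbf 1=C\,\mathrm e^{-\mathrm i(\nu_1+\dots+\nu_m)},\qquad C>0.\tag{4.13}$$

The same formula holds for each leading submatrix. The $k$th leading minor of $\Gamma$ thus has the sign of $\cos(\nu_1+\dots+\nu_k)$. Since each $\nu_j$ lies in $(0,\pi/2)$, we have $\Gamma>0$ exactly when $\sum\nu_j<\pi/2$. In that case (4.13) gives $\mathbf 1^T\Gamma^{-1}\mathbf 1=\tan\sum\nu_j$. This proves (4.10).

Finally, positivity of the principal minor of $\Pi(\rho)$ with indices $j,k$ gives

$$\left|\frac{\sqrt{\rho_j}-\sqrt{\rho_k}}{\sqrt{\rho_j}+(\sqrt{\rho_k})^*}\right|<\left|\frac{p_j-p_k}{p_j+p_k^*}\right|.$$

By the triangle inequality, the left side is at least the left side of (4.11). ∎

### D. Remarks

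**1.** The right side of (4.11) is less than 1. Hence, for $m\ge2$ and any wavenumbers and phase differences, a sufficiently large value of $|\rho_1/\rho_2|$ produces solutions with poles. The condition anticipated in Sec. IV C 4 of Ref. 5 must therefore be supplemented by a restriction on the amplitude ratios.

**2.** The point $\ell=0$ corresponds to $u=v$. Thus (4.10) is the exact smoothness condition for the $m$-breather family of (1.1).

**3.** For positive definite $(c_{jk})$, condition (4.10) gives smoothness for every choice of the $\mathbf a_j$. Let $\mathbf h\ne0$ and $\mathbf h(0)=0$, and let $\mathbf e$ be the unit vector along $\mathbf h$ at a point where $M_-(\mathbf h)$ is attained. Theorem 2 and Remark 2, applied to the scalar function $\langle\mathbf e,\mathbf h\rangle$, give

$$M_-(\mathbf h)=\sup_{w\le0}\langle\mathbf e,\mathbf h\rangle^2<\sup_{w\ge0}\langle\mathbf e,\mathbf h\rangle^2\le M_+(\mathbf h).$$

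Taking all $\mathbf a_j$ equal to one real vector shows that $\pi/4$ cannot be increased.

## V. CONCLUDING REMARKS

We have obtained necessary and sufficient conditions for the multisoliton families of the $n$-component modified SP equation to be regular and to be smooth, for every real symmetric coupling matrix. For the two-component system, these conditions are the positivity of one and two Pick matrices, respectively. They establish the existence of smooth multibreathers of every order and identify all the wavenumbers for which smooth families occur.

The criteria concern all phase constants simultaneously. When they fail, some member of the family is singular, but other members may still be smooth. We have not classified those individual solutions, and we have not treated coinciding wavenumbers or solutions with radiation. It would also be useful to find a finite matrix form of (3.4), comparable to (4.4), for indefinite couplings with $n\ge3$.

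## REFERENCES

1. T. Schäfer and C. E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, Physica D **196**, 90–105 (2004).
2. A. Sakovich and S. Sakovich, Solitary wave solutions of the short pulse equation, J. Phys. A **39**, L361–L367 (2006).
3. Y. Matsuno, Multiloop soliton and multibreather solutions of the short pulse model equation, J. Phys. Soc. Jpn. **76**, 084003 (2007).
4. S. Sakovich, Transformation and integrability of a generalized short pulse equation, Commun. Nonlinear Sci. Numer. Simul. **39**, 21–28 (2016).
5. Y. Matsuno, Integrable multi-component generalization of a modified short pulse equation, J. Math. Phys. **57**, 111507 (2016). Equation numbers refer to arXiv:1607.01079.
6. Z. Popowicz, Lax representations for matrix short pulse equations, arXiv:1705.04030.
7. Multi-soliton solutions for the two-component modified short pulse equation and its nonlocal reductions via Bäcklund transformations, Eur. Phys. J. Plus (2023), doi:10.1140/epjp/s13360-023-04270-0.
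8. A. Hori, K. Maruno, Y. Ohta and B.-F. Feng, Integrable self-adaptive moving mesh schemes for multi-component short pulse type equations under periodic and one-end Dirichlet boundary conditions, arXiv:2507.03880.
9. A. Dimakis and F. Müller-Hoissen, Solutions of matrix NLS systems and their discretisations: A unified treatment, arXiv:1001.0133.
10. V. E. Zakharov and A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, Funct. Anal. Appl. **13**, 166–174 (1979).
11. A. V. Mikhailov, G. Papamikos and J. P. Wang, Dressing method for the vector sine-Gordon equation and its soliton interactions, arXiv:1506.01878.
12. T. Tsuchida, Multisoliton solutions of the vector nonlinear Schrödinger equation (Kulish–Sklyanin model) and the vector mKdV equation, arXiv:1512.01840.
13. J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, Parameter relations for the Shinnar–Le Roux selective excitation pulse design algorithm, IEEE Trans. Med. Imaging **10**, 53–65 (1991).
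14. Y. Matsuno, A novel multi-component generalization of the short pulse equation and its multisoliton solutions, J. Math. Phys. **52**, 123702 (2011).
15. G. Pick, Über die Beschränkungen analytischer Funktionen, welche durch vorgegebene Funktionswerte bewirkt werden, Math. Ann. **77**, 7–23 (1915).
16. J. B. Garnett, *Bounded Analytic Functions* (Academic Press, New York, 1981), Chap. I, Sec. 2.
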